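\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title[On the spherical functions of $\mathbf G(q^2)/\mathbf G(q)$]{On the spherical functions of $\mathbf G(q^2)/\mathbf G(q)$\\ for finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Empty}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathbf}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Av}{Av}
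\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
Let $\mf G$ be a connected reductive group over $\mathbb F_q$. For the symmetric space $\mf G(q^2)/\mf G(q)$, the spherical functions take the place of the character table. We prove an analogue of Lusztig's conjecture on almost characters for this space, for all $\mf G$ and all $q$. Modulo lower two-sided cells, each individual spherical function is a combination of character sheaves whose coefficients are read off from a fusion category with an autoequivalence. For the unipotent characters of split exceptional groups we compute the coefficients. They are given by a variant of Lusztig's Fourier transform in which commuting pairs are replaced by pairs with equal squares, and we determine the scalars for all principal series sheaves. The resulting formulae for the spherical characters are complete in types $E_6$ and $E_7$, and complete outside at most two geometric conjugacy classes in types $G_2$, $F_4$, $E_8$.
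\end{abstract}

\maketitle

\section{Introduction}

Let $\mf G$ be a connected reductive group over $k=\overline{\mathbb F}_p$, with a Frobenius map $F$ relative to $\mathbb F_q$. Lusztig's approach to the character table of $\mf G(q)$ is to write the irreducible characters in terms of the characteristic functions of character sheaves \cite{LCS}. For groups with connected centre, Shoji \cite{Sh} showed that the transition is given, up to scalars, by the Fourier matrices of \cite{L84}. The scalars need a separate argument. Hetz \cite{H1} found them for the cuspidal sheaves of type $E_7$ in characteristic $2$, by exploiting the positivity of a counting function attached to the Iwahori--Hecke algebra; see \cite{Ge}, \cite{H2} for subsequent work.

The variety $\mf G=(\mf G\times\mf G)/\mf G$ has a second natural $\mathbb F_q$-form, whose set of rational points is $\mf G(q^2)/\mf G(q)$. Much less is known about its spherical functions. Following work of Gow \cite{Gow} and Kawanaka \cite{Kaw}, Lusztig \cite{L00} determined the dimension of the space of $\mf G(q)$-fixed vectors in each irreducible $\mf G(q^2)$-module, assuming a connected centre. Henderson \cite{Hen} brought in the convolution of character sheaves and its compatibility with two-sided cells. He obtained the generic spherical functions for any $\mf G$, and all of them for $\mathrm{GL}_n$. We also start from convolution and cells. But cells cannot tell apart the spherical functions belonging to one family, and in exceptional types these come from up to eight different representations.

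In this paper we separate them. Theorem~\ref{main} holds for every $\mf G$, every $q$ and every series of characters. It says that the spherical functions of a family correspond to the matrix units of a semisimple algebra $J_{\mf c}$, defined by Lusztig's truncated convolution \cite{L15}, \cite{L16}. A priori, $J_{\mf c}$ only describes the limit $q\to\infty$. That it gives the exact answer for each $q$ rests on Proposition~\ref{sandwich}, a counterpart of Lusztig's property P15 for Hecke algebras \cite{L03}.

We then make this explicit for the unipotent characters of split exceptional groups. For a family with group $\sG=S_3,S_4,S_5$, the algebra $J_{\mf c}$ consists of the invariant functions on $\{(a,b)\in\sG\times\sG\mid a^2=b^2\}$, and the scalars for all principal series sheaves are $1$ (Theorem~\ref{scalars}). As in \cite{H1}, the scalars are forced by a positivity property coming from the Iwahori--Hecke algebra. The family of $E_7$ considered in \cite{H1} is treated in Proposition~\ref{exc}. Two things are left open. We do not make $J_{\mf c}$ explicit for twisted groups or non-unipotent series. And in types $G_2$, $F_4$, $E_8$, our formula for the spherical characters contains undetermined scalars for one or two cuspidal sheaves (Corollary~\ref{values}).

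\begin{Empty}\label{Not}\textbf{Notation.}
Let $\mf T\subseteq\mf B$ be an $F$-stable maximal torus and Borel subgroup, $\mf W$ the Weyl group, $\mathscr B$ the flag variety, $\Delta=\dim\mf G$ and $r=\dim\mf T$. We put
\[\Gamma=\mf G^{F^2},\qquad H=\mf G^F,\qquad\sigma(x)=F(x)^{-1},\qquad X=\{x\in\mf G\mid\sigma(x)=x\}.\]
By Lang's theorem, $g\mapsto gF(g)^{-1}$ identifies $\Gamma/H$ with $X$. So the space $\cH$ of $H$-bi-invariant functions on $\Gamma$ is also the space of functions on $X$ invariant under $H$-conjugation. It is a semisimple $*$-algebra with
\[(\phi*\psi)(g)=\frac1{|H|}\sum_{h\in\Gamma}\phi(h)\psi(h^{-1}g),\quad\phi^*(g)=\overline{\phi(g^{-1})},\quad(\phi,\psi)=\sum_{x\in X}\phi(x)\overline{\psi(x)}.\]
Its identity is the characteristic function $\delta$ of $1\in X$, and $(\phi,\psi)=(\phi*\psi^*)(1)$.

Let $\rho\in\Irr(\Gamma)$ be afforded by $V_\rho$, and let $d_\rho=\dim V_\rho^H$. The \emph{spherical functions} of $\rho$ are the functions $g\mapsto\lambda(g^{-1}v)$ with $v\in V_\rho^H$, $\lambda\in(V_\rho^*)^H$. They span an ideal $\cH_\rho\cong\End(V_\rho^H)$, and $\cH$ is the orthogonal sum of these ideals. The \emph{spherical character} is $\omega_\rho(g)=|H|^{-1}\sum_{h\in H}\rho(g^{-1}h)$. The identity of $\cH_\rho$, which is the orthogonal projection of $\delta$ to $\cH_\rho$, equals $\rho(1)\omega_\rho/|X|$. Hence
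\begin{equation}\label{planch}
\phi(1)=\sum_\rho\frac{\rho(1)}{|X|}\Tr(\phi,V_\rho^H)\qquad(\phi\in\cH).
\end{equation}
We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. The half Tate twist is formed with $-\sqrt q$, so that $\langle n\rangle=[n](n/2)$ multiplies characteristic functions by $q^{-n/2}$. The \emph{constituents} of a complex are the composition factors over $k$ of its perverse cohomology sheaves.
\end{Empty}

\section{Character sheaves and convolution}

\begin{Empty}
Let $K*L=\mu_!(K\boxtimes L)$, where $\mu$ is the multiplication of $\mf G$. The unit object, the skyscraper sheaf at $1$, is again denoted by $\delta$. The character sheaves fall into finite \emph{series}, indexed by the $\mf W$-orbits of tame local systems of rank one on $\mf T$. Each series is partitioned according to two-sided cells, and we regard a cell $\mf c$ as a set of character sheaves.

We follow the conventions of \cite{L15}, \cite{L16}. The cells within a series are partially ordered, the constant sheaf being lowest in the unipotent series, and $\mf c'<\mf c$ implies $a(\mf c')>a(\mf c)$ for Lusztig's $a$-function. Verdier duality $\mathbb D$, inversion and $F^*$ permute the cells and preserve $a$. We set $N_{\mf c}=2a(\mf c)+r$.
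\end{Empty}

\begin{Thm}[Lusztig {\cite[\S4, \S9]{L15}, \cite[\S5, \S6]{L16}}]\label{Lus}
Let $A,B$ be character sheaves.
\begin{enumerate}
\item[(a)] If $A\in\mf c$ or $B\in\mf c$, all constituents of $A*B$ lie in cells $\leqslant\mf c$.
\item[(b)] If $A,B\in\mf c$, then ${}^pH^j(A*B)$ has no constituent in $\mf c$ for $j>N_{\mf c}$.
\item[(c)] For $A,B\in\mf c$, made pure of weight $0$ over some finite field, let $A\odot B$ be the part belonging to $\mf c$ of the weight $0$ quotient of ${}^pH^0(A*B\langle N_{\mf c}\rangle)$. With the associativity inherited from $*$, this makes the direct sums of members of $\mf c$ into a fusion category $\mathscr M_{\mf c}$.
\end{enumerate}
\end{Thm}

Indeed $\mathscr M_{\mf c}$ is shown there to be the Drinfeld centre of the asymptotic Hecke category of $\mf c$; see \cite{BFO2} for characteristic $0$.

\begin{Lm}\label{basic}
Let $A\in\mf c$.
\begin{enumerate}
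\item[(a)] For any conjugation equivariant complex $K$, the constituents of $A*K$ are character sheaves.
\item[(b)] $\Hom(\delta,A[j])=0$ for $j<N_{\mf c}$.
\end{enumerate}
\end{Lm}

\begin{proof}
Put $a=a(\mf c)$, and let $\Av$ be direct image along the conjugation map $\mf G\times^{\mf B}\mf G\to\mf G$. By \cite[1.7]{L15}, \cite[\S5]{L16} and the decomposition theorem, $A[-a-\Delta-\ell(w)]$ is a direct summand of $\Av(M)$ for some pair $(w,\mathscr L)$ in the cell. Here $M$ is the unshifted intersection complex on $\overline{\mf Bw\mf B}$ defined by $\mathscr L$.

(a) We have $\Av(M)*K=\Av(M*K)$. The complex $M*K$ is equivariant for conjugation by $\mf B$ and, with a twist by $\mathscr L$, for left translation by $\mf B$. So its cohomology sheaves on each $\mf Bv\mf B$ are sums of copies of the local system used in \cite{LCS} to define $K_v^{\mathscr L}$. Thus $\Av(M*K)$ is an iterated extension of shifts of the $K_v^{\mathscr L}$.

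(b) By property P1 of \cite{L03}, the stalk of $M$ at $1$ lies in degrees $\leqslant\ell(w)-a$. That of $\Av(M)$ therefore lies in degrees $\leqslant\ell(w)-a+\Delta-r$, and that of $A$ in degrees $\leqslant-2a-r$. Apply this to $\mathbb DA$ and dualise.
\end{proof}

\begin{Empty}\label{rat}
Give $\mf G'=\mf G\times\mf G$ the Frobenius map $(g_1,g_2)\mapsto(F(g_2),F(g_1))$. Its group of rational points is $\Gamma$, and that of the diagonal subgroup $\mf H$ is $H$. The map $(g_1,g_2)\mapsto g_1g_2^{-1}$ identifies $\mf G'/\mf H$ with the variety $\mf G$, equipped with the Frobenius map $\sigma$. Let $\mathscr D$ be the category of mixed $\mf H$-equivariant complexes on $\mf G'/\mf H$ over $\mathbb F_q$. Convolution of double cosets makes $\mathscr D$ a monoidal category. This product becomes $*$ over $k$, and on characteristic functions it is the product of $\cH$.

For every $\sigma$-stable character sheaf $A$ we fix an isomorphism $\sigma^*A\cong A$ making $A$ pure of weight $0$, and write $\chi_A\in\cH$ for the characteristic function. Let $\cK$ be the vector space with a basis $[A]$ indexed by these sheaves, and let $\chi\colon\cK\to\cH$ send $[A]$ to $\chi_A$. If the constituents of $K\in\mathscr D$ are character sheaves, put
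\[[K]=\sum_A\sum_{j,w}(-1)^j\Tr\bigl(\sigma,\Hom(A,\gr_w{}^pH^jK)\bigr)\,[A],\]
where $\gr_w$ refers to the weight filtration \cite{BBD}. Then $\chi([K])$ is the characteristic function of $K$.

Equivalently, $\cK$ is the complexified Grothendieck group of such complexes, modulo the relation that rescaling the Frobenius structure by $\alpha$ multiplies the class by $\alpha$. (A simple object which decomposes over $k$ is isomorphic to its twist by a root of unity $\neq1$, so its class is zero.) Hence $*$ makes $\cK$ an associative algebra, and $\chi$ is a homomorphism. By Theorem~\ref{Lus}(a) we have ideals $\cK_{\leqslant\mf c}\supseteq\cK_{<\mf c}$, and we set $\cK_{\mf c}=\cK_{\leqslant\mf c}/\cK_{<\mf c}$.

The space $\cK_{\mf c}$ is zero unless $\mf c$ is $\sigma$-stable. In that case $\sigma$ acts on $\mathscr M_{\mf c}$ by a monoidal autoequivalence, and
\[[A]\cdot[B]=[A\odot B]\]
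is a second associative product on $\cK_{\mf c}$, with an identity given by the unit object. We call this algebra $J_{\mf c}$. Up to rescaling its basis, it depends only on the fusion category $\mathscr M_{\mf c}$ and its autoequivalence. Twisted Grothendieck algebras of this kind also occur in the theory of Shintani descent \cite{De}.
\end{Empty}

\begin{Empty}\label{centre}
For every $F^2$-stable character sheaf $K$ we fix a structure of weight $0$ over $\mathbb F_{q^2}$, with characteristic function $\psi_K\in\CF(\Gamma)$. By \cite[\S25]{LCS} and \cite{Lcl}, the $\psi_K$ form an orthogonal basis of $\CF(\Gamma)$, and $\sum_g|\psi_K(g)|^2=q^{-2\Delta}|\Gamma|$. By Theorem~\ref{Lus}(a) and orthogonality, the $\psi_K$ with $K\in\mf c$ span an ideal for convolution. Its identity is
\begin{equation}\label{eps}
\epsilon_{\mf c}=\frac{q^{2\Delta}}{|\Gamma|}\sum_{K\in\mf c}\overline{\psi_K(1)}\,\psi_K.
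\end{equation}
Let $\Irr_{\mf c}(\Gamma)$ be the set of those $\rho$ on which $\epsilon_{\mf c}$ acts as the identity. These sets partition $\Irr(\Gamma)$. When the centre of $\mf G$ is connected they are Lusztig's families, by \cite{Sh}.

For $f\in\CF(\Gamma)$ put $z(f)(g)=\sum_{h\in H}f(gh)$. Then $z$ is a unital homomorphism into the centre of $\cH$, and $z(f)$ acts on $V_\rho^H$ by $\rho(1)^{-1}\sum_gf(g)\rho(g)$. The complex $K\boxtimes F^*K$ on $\mf G'$ is defined over $\mathbb F_q$ and has characteristic function $\psi_K$. Its direct image on $\mf G'/\mf H$ becomes $K*\sigma^*K$ over $k$. For $K\in\mf c$, the class of this direct image is an element
\[\nu_K\in\cK_{\leqslant\mf c}\qquad\text{with}\qquad\chi(\nu_K)=z(\psi_K).\]
\end{Empty}

\begin{Lm}\label{span}
The map $\chi\colon\cK\to\cH$ is surjective.
\end{Lm}

\begin{proof}
By Lang's theorem, $\cH$ is spanned by the characteristic functions of equivariant local systems on $\sigma$-stable conjugacy classes. So Lemma~\ref{basic}(a) shows that $\chi(\cK)$ is a right ideal. It contains $z(\CF(\Gamma))$ by \ref{centre}, and hence it contains $\delta$.
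\end{proof}

\section{Parametrisation of the spherical functions}

For a $\sigma$-stable $A\in\mf c$, let $\tilde\chi_A$ be the component of $\chi_A$ orthogonal to $\chi(\cK_{<\mf c})$. We extend this linearly to a map $\tilde\chi\colon J_{\mf c}\to\cH$.

\begin{Thm}\label{main}
Let $\mf G$ be any connected reductive group over any finite field $\mathbb F_q$.
\begin{enumerate}
\item[(a)] The $\chi_A$ form a basis of $\cH$. For each cell $\mf c$, the $\tilde\chi_A$ with $A\in\mf c$ form a basis of the sum of the $\cH_\rho$ with $\rho\in\Irr_{\mf c}(\Gamma)$.
\item[(b)] The algebra $J_{\mf c}$ is semisimple. There is a bijection $M\mapsto\rho$ from its simple modules onto $\{\rho\in\Irr_{\mf c}(\Gamma)\mid d_\rho\neq0\}$ such that $\tilde\chi$ maps the simple component of $M$ onto $\cH_\rho$. In particular $d_\rho=\dim M$.
\item[(c)] If $(e_{ij})$ is a system of matrix units in that component, there are bases $(v_i)$ of $V_\rho^H$ and $(\lambda_j)$ of $(V_\rho^*)^H$ such that
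\[\lambda_j(g^{-1}v_i)=\tilde\chi(e_{ij})\bigl(gF(g)^{-1}\bigr)\qquad\text{for all }g\in\Gamma.\]
\end{enumerate}
\end{Thm}

The proof occupies the rest of this section. The main step is to compare the two products on $\cK_{\mf c}$.

\begin{Prop}\label{sandwich}
Let $\mf c$ be $\sigma$-stable, let $1$ be the identity of $J_{\mf c}$, and put $\kappa=1*1\in\cK_{\mf c}$. Then $x*y=x\cdot\kappa\cdot y$ for all $x,y\in\cK_{\mf c}$.
\end{Prop}

\begin{proof}
We show that $(x\cdot y)*y'=x\cdot(y*y')$. The mirror image of this identity is proved in the same way, and the two together give the result.

Put $a=a(\mf c)$, $N=N_{\mf c}$, and let $U$ be the unit object of $\mathscr M_{\mf c}$. Consider the objects of $\mathscr D$ whose constituents are character sheaves with $a$-value $\geqslant a$, and let $\mathscr T$ be the quotient of this category by the objects with $a$-values $>a$. It inherits the perverse $t$-structure, with cohomology functors $H^j$, and the objects of its heart have weight filtrations. By Theorem~\ref{Lus}, the product $K\circ L=K*L\langle N\rangle$ is defined on $\mathscr T$ and is right $t$-exact. It does not raise weights. For objects $K,L$ of the heart, pure of weights $0$ and $w$, we thus have a canonical map
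\[K\circ L\to K\odot L=\gr_wH^0(K\circ L).\]

\emph{Step 1: a comparison map.} Fix $j,w\in\mathbb Z$, and let $K$ be pure of weight $0$. For $Y\in\mathscr T$, the map $\tau_{\leqslant j}Y\to Y$ induces
\[H^0(K\circ H^jY)=H^j(K\circ\tau_{\leqslant j}Y)\to H^j(K\circ Y).\]
For $P$ in the heart, the inclusion $W_wP\subseteq P$ induces
\[K\odot\gr_wP=\gr_wH^0(K\circ W_wP)\to\gr_wH^0(K\circ P).\]
Now fix $B$ and set $\Phi(A)=\gr_wH^j(A\circ B)$, where $A,B$ are objects of $\mathscr M_{\mf c}$ with structures of weight $0$. The two maps above, followed by $K\circ A\to K\odot A$, give a natural morphism
\[\theta_{K,A}\colon K\odot\Phi(A)\to\gr_wH^j(K\circ A\circ B)\to\Phi(K\odot A)\]
defined over $\mathbb F_q$. Naturality of the truncations gives
\begin{equation}\label{assoc}
\theta_{K\odot L,A}=\theta_{K,L\odot A}\,(K\odot\theta_{L,A}).
\end{equation}
We claim that $\theta_{K,A}$ is an isomorphism. To check this we may extend the base field and forget equivariance. Every pure object then has the form $\bigoplus A_i\otimes E_i$, with geometrically simple $A_i$ and pure Frobenius modules $E_i$. All our constructions are linear in the $E_i$, so they are functorial for morphisms over $k$. In particular $\Phi$ preserves injections.

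\emph{Step 2: a map from $\delta$.} The functor $-*U$ has a right adjoint, whose value at $U$ is $E=\mathbb D(\mathbb DU*\mathrm{inv}^*U)$. Let $u\colon\delta\to E$ be the unit of the adjunction. Then $u*U$ is a split monomorphism. The complex $E$ has weights $\geqslant0$ and its constituents have $a$-value $\geqslant a$. By Theorem~\ref{Lus}, those in perverse degrees $<-N$ have $a$-value $>a$.

Lemma~\ref{basic}(b) gives $\Hom(\delta,\tau_{>-N}E)=0$, so $u$ lifts to $\tau_{\leqslant-N}E$. Let $P={}^pH^{-N}E$. The map $\tau_{\leqslant-N}E\to P[N]$ is an isomorphism in $\mathscr T$. Next, $P$ has weights $\geqslant-N$. The costalk of $(P/W_{-N}P)[N]$ at $1$ vanishes in negative degrees and has positive weights in degree $0$. So the map $\delta\to P[N]$ lifts to $(W_{-N}P)[N]$.

We have found a perverse sheaf $V$, pure of weight $0$, and a map $\delta\to V\langle N\rangle$, such that the resulting natural transformation $\eta_Y\colon Y\to V\circ Y$ on $\mathscr T$ is a split monomorphism for $Y=U$. For pure $L$ let $\bar\eta_L\colon L\to V\odot L$ be the induced map. Applying $\gr_0H^0$, we see that
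\[i=\bar\eta_U\colon U\to V\odot U\]
is injective. Only the part of $V$ in $\mf c$ contributes to these products, so we identify $V\odot U$ with $V$. Since $\eta$ is given by convolution on the left, $\bar\eta_{U\odot L}=\bar\eta_U\odot L$. Thus $\bar\eta_L=i\odot L$ for all pure $L$ belonging to $\mf c$.

\emph{Step 3: conclusion.} Apply the naturality of $\eta$ to the maps used in Step~1. This gives $\theta_{V,A}\,\bar\eta_{\Phi(A)}=\Phi(\bar\eta_A)$, and therefore
\[\Phi(i\odot A)\,\theta_{U,A}=\theta_{V,A}\,(i\odot\Phi(A))=\Phi(i\odot A).\]
As $\Phi(i\odot A)$ is injective, $\theta_{U,A}$ is the identity. Now $\mathscr M_{\mf c}$ is rigid. By \eqref{assoc} and the duality axioms, the composite
\[\Phi(K\odot A)\to K\odot K^\vee\odot\Phi(K\odot A)\xrightarrow{\ \theta\ }K\odot\Phi(K^\vee\odot K\odot A)\to K\odot\Phi(A)\]
is inverse to $\theta_{K,A}$. (This is the usual argument that a lax module functor over a rigid category is strong.) So $[\Phi(K\odot A)]=[K]\cdot[\Phi(A)]$. Multiplying by $(-1)^j$ and summing over $j$ and $w$, we get $([K]\cdot[A])*[B]=[K]\cdot([A]*[B])$.
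\end{proof}

\begin{Empty}\label{limit}
We now vary the field. Fix a finite $\sigma$-stable union $\mathfrak S$ of series containing all $F^2$-stable character sheaves, and an even integer $m_0>0$ such that $\sigma^{m_0}$ fixes every member of $\mathfrak S$. Let $m$ run through the positive integers $\equiv1\pmod{m_0}$. Objects attached to $F^m$ in place of $F$ get an index $m$.

The sheaves in $\mathfrak S$ stable under $\sigma^m$, or under $F^{2m}$, do not depend on $m$. So base change yields products $*_m$ on the fixed space $\cK$, and homomorphisms $\chi_m\colon(\cK,*_m)\to\cH_m$. The images of $\cK$, $\cK_{\leqslant\mf c}$ and $\cK_{<\mf c}$ are ideals, by Theorem~\ref{Lus}(a) and Lemma~\ref{span} for $F^m$.

The orthogonality theorem for pure perverse sheaves \cite[1.7.2]{Katz} says that $(\chi_{A,m},\chi_{B,m})\to\delta_{AB}$ as $m\to\infty$. Hence $\chi_m$ is injective for large $m$, and then $\tilde\chi_m$ identifies $(\cK_{\mf c},*_m)$ with an ideal of $\cH_m$. The induced scalar products on $\cK_{\mf c}$ converge to the one for which the $[A]$ are orthonormal.

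The structure constants of $q^{-mN_{\mf c}/2}*_m$ on $\cK_{\mf c}$ are sums of terms $\pm\alpha^m$ with $|\alpha|\leqslant1$, and the terms with $|\alpha|=1$ are those coming from $\odot$. Choose a sequence $m\to\infty$ along which $\alpha^m\to\alpha$ for all of the latter. Along this sequence the rescaled products converge to the product of $J_{\mf c}$.

In $\cH_m$, the adjoint of left multiplication by $\phi$ is left multiplication by $\phi^*$, an element of the same norm. This property passes to the limit. So the unital algebra $J_{\mf c}$, acting on itself from the left, is closed under adjoints, and it is therefore \emph{semisimple}. Call an element of $J_{\mf c}$ \emph{positive} if it acts by a positive semidefinite operator. A limit of positive elements of the $\cH_m$ is positive in $J_{\mf c}$.
\end{Empty}

\begin{Empty}\label{descent}
Call a function of $m$ \emph{admissible} if it has the form $|\Gamma_m|^{-e}\sum_ic_i\alpha_i^m$, a finite sum with $\alpha_i\neq0$. These functions form a ring closed under complex conjugation. It contains the structure constants of $*_m$, the coordinates of $\nu_{K,m}$, and the numbers $\chi_{A,m}(1)$, $\psi_{K,m}(1)$, $|X_m|$, $|H_m|^{-1}$. An admissible function which vanishes for all large $m$ also vanishes at $m=1$. We use this twice.

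First, let $\mf c$ be $\sigma$-stable, with unit object $U$. Replacing $\psi_K$ by $\nu_K$ in \eqref{eps}, we obtain $\hat\epsilon_{\mf c}\in\cK_{\leqslant\mf c}$, with admissible coordinates and with $\chi(\hat\epsilon_{\mf c})=z(\epsilon_{\mf c})$. For large $m$ the injectivity of $\chi_m$ gives $\hat\epsilon_{\mf c}*_m\nu_U=\nu_U$. We have $U\odot\sigma^*U\cong U$ and $U\odot A\cong A$. So left multiplication by $q^{-mN_{\mf c}}\nu_U$ on $\cK_{\mf c}$ is a diagonal unitary matrix plus $o(1)$, and it is invertible for all large $m$. Hence $\hat\epsilon_{\mf c}$ is a left identity of $(\cK_{\mf c},*_m)$ for all large $m$, and thus for $m=1$.

By Proposition~\ref{sandwich}, $\kappa$ is then invertible in $J_{\mf c}$, and
\begin{equation}\label{iso}
(\cK_{\mf c},*)\to J_{\mf c},\qquad x\mapsto x\cdot\kappa,
\end{equation}
is an isomorphism of algebras. So $\cK$ has a filtration by ideals with semisimple quotients, and $\cK$ is semisimple.

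Secondly, let $f$ be $|H|^{-1}$ times the permutation character of $\Gamma$ on $X$. By \eqref{planch}, the trace of left multiplication by $\phi$ on $\cH$ is $(\phi*z(f))(1)$. Expand $f=\sum_Kc_K\psi_K$. The $c_K$ with $K\in\mathfrak S$ are admissible, because
\[\sum_gf(g)\overline{\psi_K(g)}=\frac{|X|}{|H|}\,\overline{z(\psi_K)(1)}.\]
For $K\notin\mathfrak S$, the element $z(\psi_{K,m})$ annihilates $\chi_m(\cK)$, by Theorem~\ref{Lus}(a). Put $\zeta=\sum_{K\in\mathfrak S}c_K\nu_K$. Since $\chi_m$ embeds $\cK$ as an ideal for large $m$, the identity
\[\Tr(x*_m-,\cK)=\chi_m(x*_m\zeta)(1)\qquad(x\in\cK)\]
holds for all large $m$, and hence for $m=1$. Taking for $x$ the identity element of the ideal $\ker\chi$, we find $\dim\ker\chi=0$. With Lemma~\ref{span}, this shows that $\chi$ is an isomorphism.
\end{Empty}

\begin{Empty}
We finish the proof of Theorem~\ref{main}. Put $\cH_{\mf c}=z(\epsilon_{\mf c})\cH$, the sum of the $\cH_\rho$ with $\rho\in\Irr_{\mf c}(\Gamma)$. It lies in $\chi(\cK_{\leqslant\mf c})$, and it maps onto $\cK_{\mf c}$ by \ref{descent}. As $\cH=\bigoplus\cH_{\mf c}$, a dimension count shows that all these surjections are bijective. So $\chi(\cK_{<\mf c})=\bigoplus_{\mf c'<\mf c}\cH_{\mf c'}$, and $\tilde\chi$ is an isomorphism of algebras from $(\cK_{\mf c},*)$ to $\cH_{\mf c}$. This proves (a).

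The map \eqref{iso} preserves each simple component of $J_{\mf c}$, which gives (b). It also identifies $V_\rho^H$ with $M$ in such a way that $\tilde\chi(x)$ acts as $x\cdot\kappa$. Write $e_{ij}=v_i\otimes v_j^*$. Then $\tilde\chi(e_{ij})$ acts as $v_i\otimes v_j^*\kappa$. By Schur orthogonality, the element of $\cH_\rho$ acting as $v\otimes\lambda$ is $g\mapsto\rho(1)|X|^{-1}\lambda(g^{-1}v)$. This proves (c).\qed
\end{Empty}

\section{Unipotent characters of split groups}

From now on $\mf G$ is simple of adjoint type, $F$ is split, and $\mf c$ is a unipotent cell, which we also view as a two-sided cell of $\mf W$.

\begin{Empty}\label{princ}
The Grothendieck--Springer map $\{(x,B)\in\mf G\times\mathscr B\mid x\in B\}\to\mf G$ is defined over $\mathbb F_q$ with respect to $\sigma\times F$. The direct image of $\overline{\mathbb Q}_\ell\langle\Delta\rangle$ is $\mathscr S=\bigoplus_{E\in\Irr(\mf W)}E\otimes A_E$, where the trivial character gives the constant sheaf. We always give the \emph{principal series} sheaves $A_E$ the resulting structure over $\mathbb F_q$, and put
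\[R_E^\sigma(x)=q^{\Delta/2}\chi_{A_E}(x)=\sum_i(-1)^i\Tr\bigl(F,\Hom_{\mf W}(E,H^i(\mathscr B_x))\bigr)\qquad(x\in X).\]
Here $\mathscr B_x=\mathscr B_{x^{-1}}$ is the variety of Borel subgroups containing $x$. In particular $R_E^\sigma(1)$ is the fake degree of $E$. We write $\tilde R_E^\sigma=q^{\Delta/2}\tilde\chi_{A_E}$.

We have $A_E\in\mf c$ if and only if $E$ occurs in the cell module of $\mf c$, if and only if the principal series character $\rho_E$ lies in $\Irr_{\mf c}(\Gamma)$. Let $\Lambda\subseteq\mf c$ be a left cell, and $[\Lambda:E]$ the multiplicity of $E$ in its module. Let $I_\Lambda\in\mathscr M_{\mf c}$ be the truncated induction \cite[1.10]{L15} of the intersection complex of the distinguished involution in $\Lambda$. By \cite[1.7(a)]{L15} and the Fourier invariance of left cell modules \cite[12.2]{L84},
\begin{equation}\label{ILambda}
I_\Lambda\cong\bigoplus_EA_E^{\oplus[\Lambda:E]}.
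\end{equation}
\end{Empty}

\begin{Lm}\label{gram}
With determinants taken in the reflection representation,
\[(R_E^\sigma,R_{E'}^\sigma)=\frac{|H|}{|\mf W|}\sum_{w\in\mf W}E(w)E'(w)\frac{\det(q+w)}{\det(q-w)}.\]
\end{Lm}

\begin{proof}
Up to shift, the non-equivariant algebra $\Ext^*(\mathscr S,\mathscr S)$ is dual to the compactly supported cohomology of $\{(x,B,B')\mid x\in B\cap B'\}$. This variety is a union of $|\mf W|$ affine space bundles over $\mathscr B\times\mf T$, so the algebra has dimension at most $|\mf W|\dim H^*(\mathscr B\times\mf T)$. It receives maps from $\mathbb C[\mf W]$ and from $H^*(\mathscr B\times\mf T)$. Over the regular semisimple locus these generate the subalgebra $\mathbb C[\mf W]\ltimes H^*(\mf G/\mf T\times\mf T)$ of $\mathbb C[\mf W]\ltimes H^*(\mf G/\mf T\times\mf T_{\mathrm{reg}})$, which attains the bound. Hence
\[\Ext^*(A_E,A_{E'})=\bigl(E\otimes E'\otimes H^*(\mf G/\mf T\times\mf T)\bigr)^{\mf W},\]
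with Frobenius acting through $F\times\sigma$. Now dualise and apply the trace formula. The $w$-twisted form of $\mf G/\mf T\times\mf T$ has $|H|\det(q+w)/\det(q-w)$ rational points.
\end{proof}

The next lemma is our tool for fixing scalars.

\begin{Lm}\label{pos}
For every left cell $\Lambda\subseteq\mf c$, the element $\sum_E[\Lambda:E]\,[A_E]$ of $J_{\mf c}$ is positive.
\end{Lm}

\begin{proof}
We take limits along the sequence of \ref{limit}, writing $q$ for $q^m$ and $a$ for $a(\mf c)$. Let $v\in\mathbb C[\mathscr B^{F^2}]$ be the characteristic function of $\mathscr B^F$. For $h$ in the Iwahori--Hecke algebra $\End_\Gamma\mathbb C[\mathscr B^{F^2}]$, define $f_h\in\cH$ by
\[f_h(g)=q^{-\Delta/2}\langle hv,gv\rangle.\]
Its component $f_h^{\mf c}$ in $\cH_{\mf c}$ depends only on the action of $h$ on the Hecke modules belonging to $\mf c$, and $f_h^{\mf c}$ is positive if that action is. Since $f_1(x)=q^{-\Delta/2}|\mathscr B_x^F|$ is the characteristic function of $\mathscr S$, we have
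\[f_1^{\mf c}\to\sum_{A_E\in\mf c}\dim(E)\,[A_E].\]

Let $d\in\Lambda$ be the distinguished involution, $L_d$ its unshifted intersection complex on $\mathscr B\times\mathscr B$, and $c_d=q^{-\ell(d)}\sum_yP_{y,d}(q^2)T_y$. The flag variety of $\mf G'$ is $\mathscr B\times\mathscr B$, and $v$ is the characteristic function of its diagonal $\mathscr O$. Pull back $L_d\boxtimes L_d$ to
\[\{(g\mf H,\beta,\beta')\mid\beta\in\mathscr O,\ \beta'\in g\mathscr O\},\]
take the direct image on $\mf G'/\mf H$, and apply $\langle\Delta+2\ell(d)\rangle$. The result is a pure complex of weight $0$ with characteristic function $f_{c_d}$. Over $k$ it is the complex induced from the convolution square of $L_d$.

By \cite[1.6]{L15}, its constituents lie in cells $\leqslant\mf c$, and those in $\mf c$ occur in perverse degrees $\leqslant2a$. Since $t_d^2=t_d$ in the asymptotic ring, the part in $\mf c$ of degree $2a$ is $I_\Lambda$. So by \eqref{ILambda}, after passing to a subsequence,
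\[q^{-a}f_{c_d}^{\mf c}\to s_\Lambda=\sum_En_{\Lambda,E}[A_E]\qquad\text{with }|n_{\Lambda,E}|\leqslant[\Lambda:E].\]

On the Hecke modules belonging to $\mf c$, the operators $q^{-a}c_d$ tend to the idempotents $t_d$, whose sum is $1$ \cite[1.3]{L15}. They are self-adjoint. So for any $\varepsilon>0$ we eventually have $q^{-a}c_d\geqslant-\varepsilon$ and $-\varepsilon\leqslant1-\sum_dq^{-a}c_d\leqslant\varepsilon$ on these modules. It follows that each $s_\Lambda$ is positive and that $\sum_\Lambda s_\Lambda=\lim f_1^{\mf c}$. Thus
\[\sum_\Lambda n_{\Lambda,E}=\dim E=\sum_\Lambda[\Lambda:E],\]
which forces $n_{\Lambda,E}=[\Lambda:E]$.
\end{proof}

\begin{Empty}\label{twist}
For a character sheaf $A$, let $\lambda_A$ be the scalar by which $x$ acts on the stalk at $x$, for all $x$. These scalars are known for unipotent $A$; see \cite{Sh} and \cite[\S3]{H1}. Clearly $\sigma$ inverts them, so $\lambda_A=\pm1$ if $A$ is $\sigma$-stable.

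The map $g\mapsto F(g)^{-1}$ on $\Gamma$ induces a unitary operator $t$ on $\cH$. It replaces $x=gF(g)^{-1}$ by $g^{-1}xg$, whose $H$-orbit is obtained from that of $x$ by twisting with $x\in C_{\mf G}(x)$. Hence $t\chi_A=\lambda_A\chi_A$, and then also $t\tilde\chi_A=\lambda_A\tilde\chi_A$.
\end{Empty}

\begin{Prop}\label{exc}
Let $\mf c$ be an exceptional cell, attached to a pair $\{E,E'\}$ of characters of degree $512$ in type $E_7$ or $4096$ in type $E_8$. Then exactly two $\rho\in\Irr_{\mf c}(\Gamma)$ have $d_\rho\neq0$. Their spherical characters are the functions $\tilde R_E^\sigma\pm\tilde R_{E'}^\sigma$, divided by their values at $1$.
\end{Prop}

\begin{proof}
The category $\mathscr M_{\mf c}$ has four simple objects, all invertible \cite{O}. Those other than $A_E$, $A_{E'}$ have $\lambda_A=\pm\sqrt{-1}$, so they are not $\sigma$-stable. Thus $J_{\mf c}$ has a basis $1,\alpha$ with $\alpha^2=1$, such that $\{[A_E],[A_{E'}]\}=\{\xi,\xi'\alpha\}$ for scalars $\xi,\xi'$. By purity, $|\xi|=|\xi'|=1$. Every left cell affords $E+E'$, so Lemma~\ref{pos} gives $\xi\pm\xi'\geqslant0$. Hence $\xi=1$ and $\xi'=\pm1$, and the two simple components are spanned by $[A_E]\pm[A_{E'}]$. Apply Theorem~\ref{main}.
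\end{proof}

\section{The families with group $S_3$, $S_4$, $S_5$ and their scalars}

Now let $\mf c$ be non-exceptional, and let $\sG$ be the group attached to its family. The characters $\rho_{(y,\pi)}\in\Irr_{\mf c}(\Gamma)$ are labelled by pairs $y\in\sG$, $\pi\in\Irr(C_\sG(y))$. Put $\sqrt y=\{a\in\sG\mid a^2=y\}$. By Lusztig \cite{L00},
\begin{equation}\label{mult}
d_{\rho_{(y,\pi)}}=\dim M_{y,\pi},\qquad\text{where }M_{y,\pi}=\Hom_{C_\sG(y)}(\pi,\mathbb C[\sqrt y]).
\end{equation}
If $\sG$ is an elementary abelian $2$-group, only one character has $d_\rho\neq0$, so $\cH_\rho=\cH_{\mf c}$ and there are no characters to separate. It remains to treat $\sG=S_n$ with $n=3,4,5$, which we assume from now on.

\begin{Empty}\label{klein}
Let $\mathscr A$ be the space of functions on $\{(a,b)\in\sG\times\sG\mid a^2=b^2\}$ which are invariant under simultaneous conjugation. These pairs are the homomorphisms from the fundamental group of the Klein bottle to $\sG$, as commuting pairs are for the torus. Put
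\[(\varphi\varphi')(a,c)=\sum_b\varphi(a,b)\varphi'(b,c),\qquad(\varphi,\varphi')=\frac1{|\sG|}\sum_{a,b}\varphi(a,b)\overline{\varphi'(a,b)}.\]
Then $\mathscr A=\bigoplus_y\End_{C_\sG(y)}\mathbb C[\sqrt y]$, summed over class representatives. Its simple modules are the non-zero $M_{y,\pi}$.

Let $\mathscr Z$ be the braided category of conjugation equivariant vector bundles on $\sG$. Its simple objects are again labelled by pairs $(x,\pi)$. As in \ref{rat}, exchanging the factors of $\sG\times\sG$ gives a monoidal autoequivalence $\iota$ of $\mathscr Z$. An $\iota$-structure on $V$ is an equivariant family of isomorphisms $\phi\colon V_x\to V_{x^{-1}}$. On the summand $V_y\otimes V'_{y'}$ of a convolution, the induced structure is $\phi\otimes y\phi'$. Set
\[\varphi_V(a,b)=\Tr(a\phi,V_{a^{-1}b}).\]
The summand $V_y\otimes V'_{y'}$ contributes to $\varphi_{V*V'}(a,ayy')$ only if $(ay)^2=a^2$, and then it contributes $\varphi_V(a,ay)\varphi_{V'}(ay,ayy')$. So $\varphi_{V*V'}=\varphi_V\varphi_{V'}$.

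For each $\iota$-stable $(x,\pi)$ choose $\phi$ with $\phi^2=1$. By the orthogonality relations for characters on a coset, the resulting functions $\varphi_{x,\pi}$ form an orthonormal basis of $\mathscr A$. Thus $\mathscr A$ is the twisted Grothendieck algebra of $(\mathscr Z,\iota)$.

For a subgroup $\sH\subseteq\sG$, let $V_\sH$ be the bundle with fibres $\mathbb C[(\sG/\sH)^x]$ and with $\phi$ the identity. Its function $\varphi_\sH(a,b)$ is the number of common fixed points of $a$ and $b$ on $\sG/\sH$.
\end{Empty}

\begin{Empty}\label{labels}
Lusztig \cite[\S3]{L87} attaches a subgroup $\sH_\Lambda\subseteq\sG$ to each left cell $\Lambda\subseteq\mf c$. Up to conjugacy, the subgroups which occur are the non-trivial Young subgroups, the dihedral group $D_8$ if $n\geqslant4$, and the trivial subgroup if $n=3$ and $\mf G$ is not of type $G_2$. By \cite{BFO1} and \cite[9.5, 9.8]{L15} (see also \cite[\S11]{LY}), there is a braided equivalence $\mathscr M_{\mf c}\cong\mathscr Z$ taking $I_\Lambda$ to $V_{\sH_\Lambda}$.

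In view of \eqref{ILambda}, the $A_E$ correspond to the constituents of the $V_{\sH_\Lambda}$. These constituents are distinguished by their multiplicities, apart from $(1,1)$ and $((12),1)$ in type $G_2$, of which the former is the unit object. So $A_E$ corresponds to Lusztig's label of $E$. (In types $G_2$, $F_4$ the labels depend on a choice between two versions related by the graph symmetry of $\mf W$; we use the one matching the $\sH_\Lambda$.)

These labels are the pairs $(x,1)$ and the pairs in the two tables of \ref{signs}. For each of them, all the $V_{\sH_\Lambda}$ induce the same $\iota$-structure. We denote its function by $\varphi_E$. Explicitly, $\varphi_E(a,b)=0$ unless $a^{-1}b$ is conjugate to $x$, and $\varphi_E(a,ax)=\pi(a)$. For $x^2\neq1$, the character $\pi$ is trivial or the sign of the action on $\{4,5\}$, so this makes sense. We have
\[\varphi_{\sH_\Lambda}=\sum_E[\Lambda:E]\,\varphi_E.\]
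\end{Empty}

\begin{Thm}\label{scalars}
There is an isomorphism of algebras $J_{\mf c}\cong\mathscr A$ with the following properties.
\begin{enumerate}
\item[(a)] Each $[A]$ goes to $\varphi_{x,\pi}$ times a scalar of absolute value $1$, where $(x,\pi)$ is the label of $A$.
\item[(b)] Each $[A_E]$ goes to $\varphi_E$.
\item[(c)] Under Theorem~\ref{main}, the module $M_{y,\pi}$ corresponds to $\rho_{(y,\pi)}$.
\end{enumerate}
\end{Thm}

We prove the three assertions in \ref{auto}, \ref{signs} and \ref{match}.

\begin{Empty}\label{auto}
The braiding of $\mathscr M_{\mf c}$ expresses that the subgroups $\mf G\times1$ and $1\times\mf G$ of $\mf G'$ commute. The Frobenius map exchanges them, so $\sigma$ reverses the braiding. The same is true of $\iota$. Hence $\iota^{-1}\sigma$ is a braided autoequivalence of $\mathscr Z$, and it fixes the labels of all the $A_E$.

In particular it fixes $(1,\pi)$ for the reflection representation $\pi$, so it preserves the subcategory $\mathrm{Rep}(\sG)$. By \cite[\S6]{NR}, it comes from an element of $H^2(\sG,\mathbb C^\times)\rtimes\mathrm{Out}(\sG)$. This group is trivial for $n=3$ and has order $2$ for $n=4,5$. The non-trivial class moves the object $((12),1)$, because $(12)$ and $(34)$ have anticommuting lifts. Therefore $\sigma\cong\iota$ as monoidal functors.

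We obtain an isomorphism $J_{\mf c}\cong\mathscr A$ with $[A]\mapsto\xi_A\varphi_{x,\pi}$ for some scalars $\xi_A$. The $\iota$-stable objects have real $\pi$ and are self-dual. So the coefficient of the identity in $[A]\cdot[A]$ is a Frobenius eigenvalue of weight $0$ on a line, while in $\varphi_{x,\pi}^2$ it is $\pm1$. Thus $|\xi_A|=1$, proving (a). The isomorphism is an isometry, so it takes positive elements to positive semidefinite kernels.
\end{Empty}

\begin{Empty}\label{signs}
Let $[A_E]\mapsto\xi_E\varphi_E$. By Lemma~\ref{pos}, for each $\sH=\sH_\Lambda$ the kernel
\[\varphi'_\sH=\sum_E[\Lambda:E]\,\xi_E\varphi_E\]
is positive semidefinite.

First take $\sH=\sG$. Then $\varphi'_\sG(a,b)=\xi(a^{-1}b)$, where $\xi(x)$ is the scalar for $(x,1)$. A positive semidefinite matrix whose entries have absolute value $1$ has rank one. So for $a^2=b^2=1$ we get $\xi(a)=\pm1$ and $\xi(ab)=\xi(a)\xi(b)$. Every permutation is such a product $ab$, so $\xi$ is the trivial or the sign character. Multiplication by $\mathrm{sgn}(a^{-1}b)$ is an inner automorphism of $\mathscr A$ which only changes signs of basis elements. We may therefore assume that $\xi(x)=1$ for all $x$.

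Next we treat the labels $(1,\pi)$, writing $\pi$ as a partition. We go down the following table, omitting rows which are not labels of principal series sheaves.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\pi$&$\sH$&cycle type of $a$&$\varphi_\sH(a,a)$&$\pi(a)$\\
\hline
$(n-1,1)$&$S_{n-1}$&$(1^n)$&$n$&$n-1$\\
$(2,2)$&$S_2\times S_2$&$(2,2)$&$2$&$2$\\
$(3,2)$&$S_3\times S_2$&$(3,2)$&$1$&$1$\\
$(n-2,1,1)$&$S_{n-2}$&$(n)$&$0$&$1$\\
$(2,2,1)$&$S_2\times S_2$&$(4,1)$&$0$&$1$\\
$(2,1,1,1)$&$S_2$&$(3,2)$&$0$&$1$\\
\hline
\end{tabular}
\end{center}
In each row, $\pi$ occurs once in $\mathbb C[\sG/\sH]$, and the other constituents have already been dealt with. Hence
\[0\leqslant\varphi'_\sH(a,a)=\varphi_\sH(a,a)+(\xi_E-1)\pi(a).\]
So $\xi_E$ is real, and $\xi_E=-1$ is impossible because $\varphi_\sH(a,a)<2\pi(a)$. Now $\varphi'_\sH$ and $\varphi_\sH$ agree on the diagonal, for every $\sH$.

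The remaining labels occur only for $n\geqslant4$, and the second and third only for $n=5$.
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
$x$&$\pi$&$\sH$&$a$\\
\hline
$(12)$&reflection character on $\{3,\dots,n\}$&$S_{n-1}$&$(12)(3\cdots n)$\\
$(12)$&sign on $\{3,4,5\}$&$S_3$&$(12)(345)$\\
$(123)$&sign on $\{4,5\}$&$S_3$&$(12)(45)$\\
$(12)(34)$&sign on $\{(12),(34)\}$&$S_{n-2}\times S_2$&$(1324)$\\
$(12)(34)$&sign on $\{(13)(24),(14)(23)\}$&$D_8$&$(1324)$\\
\hline
\end{tabular}
\end{center}
Put $b=ax$. Going down the table, we have $\varphi'_\sH(a,b)=\varphi_\sH(a,b)+(\xi_E-1)\pi(a)$ with $\pi(a)=\pm1$, and positivity gives
\[|\varphi'_\sH(a,b)|^2\leqslant\varphi_\sH(a,a)\,\varphi_\sH(b,b).\]
In the first four rows $a$ has no fixed point on $\sG/\sH$, so $\xi_E=1$. In the last row $b=a^{-1}$, and $a$ has exactly one fixed point. The inequality reads $|2-\xi_E|\leqslant1$, so again $\xi_E=1$. This proves (b).
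\end{Empty}

\begin{Empty}\label{match}
Rescale the structures on the other sheaves so that all $\xi_A$ are $1$. The eigenvalues of absolute value $1$ in \ref{limit} are then $\pm1$, so the limit there exists along all $m$. Let $\rho=\rho_m$ be the character of $\Gamma_m$ corresponding to $M_{y,\pi}$.

The identity of the component of $M_{y,\pi}$ in $\mathscr A$ has squared norm $d_\rho\,\pi(1)/|C_\sG(y)|$. The identity of $\cH_\rho$ for the rescaled product has squared norm $d_\rho\,q^{mN_{\mf c}}\rho(1)/|X_m|$. So for large $m$ the generic degree of $\rho$ has leading coefficient $\pi(1)/|C_\sG(y)|$, and $d_\rho=\dim M_{y,\pi}$. The character $\rho_{(y,\pi)}$ has the same two invariants. By \eqref{mult}, they determine the label, except within the sets
\begin{align*}
n=3:&\quad\{(1,(2,1)),\ ((123),1)\},\\
n=4:&\quad\{(1,(3,1)),\ ((12)(34),1),\ ((12)(34),\varepsilon)\},\\
n=5:&\quad\{((12)(34),1),\ ((12)(34),\varepsilon)\},
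\end{align*}
where $\varepsilon$ is the character of $D_8$ whose kernel is cyclic of order $4$.

If $\varphi_{\sH_\Lambda}$ does not annihilate $M_{y,\pi}$, the proof of Lemma~\ref{pos} shows that $f_{c_d}$ has a non-zero component in $\cH_\rho$ for large $m$. Then $\rho=\rho_E$ with $[\Lambda:E]\neq0$. For $\sH_\Lambda=\sG$ this applies to every $M_{y,1}$, and shows that the label of $\rho$ has trivial second entry. For $\sH_\Lambda=S_3\subseteq S_4$ it applies to $M_{1,(3,1)}$, and excludes $((12)(34),\varepsilon)$, which is not in the principal series. This proves (c) for large $m$.

To return to $m=1$, recall that $\sum_E\Tr(T_w,E_{q^2})\rho_E$ is the characteristic function of Lusztig's complex $K_w$; this is the Hecke algebra formula used in \cite{H1}. By the Schur relations, $\rho_E$ is a combination of the $\psi_K$ with admissible coefficients. So the assertion that the central idempotent of $\rho_E$ acts as the identity on a given component of $\mathscr A$ is an identity between admissible functions, and it holds at $m=1$ by \ref{descent}. This leaves at most one module, which is matched by elimination. Theorem~\ref{scalars} is proved.\qed
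\end{Empty}

\begin{Cor}\label{values}
Let $\mf G$ be split of exceptional type, with $q$ arbitrary, and let $\rho$ be a unipotent character of $\mf G(q^2)$. In types $E_6$ and $E_7$, the spherical character $\omega_\rho$ is a linear combination of the $R_E^\sigma$, whose coefficients are computed from $\mf W$ and $q$ by the orthogonal projection described below. The same holds in type $G_2$ outside the support of one cuspidal character sheaf, and in types $F_4$, $E_8$ outside the supports of two. The coefficients of these cuspidal sheaves are computed up to one scalar of absolute value $1$ for each sheaf.
\end{Cor}

\begin{proof}
By Proposition~\ref{exc} we may assume that the cell is non-exceptional and that $d_\rho\neq0$. Then $\rho$ is real and $F$-stable, so $t\omega_\rho=\omega_\rho$. Hence $\rho(1)\omega_\rho/|X|$ is the orthogonal projection of $\delta$ to the $t$-fixed part of $\cH_\rho$, which only involves sheaves with $\lambda_A=1$.

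In exceptional types, a unipotent sheaf with $\lambda_A=1$ is either some $A_E$ or cuspidal. There is no such cuspidal sheaf in types $E_6$, $E_7$, one in type $G_2$, and two in types $F_4$, $E_8$. Each is clean \cite{Lcl} and lives on one class with unipotent connected centraliser. So these functions $q^{\Delta/2}\chi_A$ are mutually orthogonal, of squared norm $|H|$, and vanish at $1$. They are orthogonal to the $R_E^\sigma$, since $H_c^*(\mf G,A\otimes\mathscr S)=0$ by cuspidality.

Consequently $\tilde R_E^\sigma$ is obtained by orthogonalising $R_E^\sigma$ against the $R_{E'}^\sigma$ from lower cells. All the scalar products needed are given by Lemma~\ref{gram} and the fake degrees. If $\sG$ is abelian, we project $\delta$ to the span of the $\tilde R_E^\sigma$ belonging to $\mf c$.

Let $\sG=S_n$. The scalars $\lambda_A$ and $\pi(x)/\pi(1)$ both define twists for the braiding, up to inversion. They agree on the $A_E$, which generate $\mathscr Z$. So $\lambda_A=1$ exactly when $\pi(x)=\pi(1)$, and the cuspidal sheaves in question have labels $(1,\mathrm{sgn})$ and $((12)(34),\varepsilon)$. Intersect the component of $M_{y,\pi}$ in $\mathscr A$ with the span of the basis elements having $\lambda_A=1$. Replace each $\varphi_E$ by $\tilde R_E^\sigma$, and each other basis element by $\xi_A^{-1}q^{\Delta/2}\chi_A$. By Theorems~\ref{main} and~\ref{scalars}, the resulting space is the $t$-fixed part of $\cH_{\rho_{(y,\pi)}}$, and we project $\delta$ to it. Changing $\xi_A$ for a cuspidal $A$ is an isometry fixing $\delta$ and all $R_E^\sigma$, so it only affects the coefficient of $\chi_A$.
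\end{proof}

\begin{Empty}
Finally, we write out the case $\sG=S_3$. Let $\varrho$ be the character of degree $2$. The algebra $\mathscr A$ has a component of dimension $4$, belonging to the special character, and two of dimension $1$. The latter are spanned by
\[\varphi_{1,1}-\varphi_{1,\varrho}+\varphi_{1,\mathrm{sgn}}\ \text{ for }((123),1),\qquad\varphi_{1,1}-\varphi_{(123),1}-\varphi_{1,\mathrm{sgn}}\ \text{ for }(1,\varrho).\]
For the family of $\phi_{315,7}$ in type $E_7$ this gives, in every characteristic:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
$\rho$&$\omega_\rho$, up to the factor fixed by $\omega_\rho(1)=1$\\
\hline
$\rho_{\phi_{70,9}}$&$\tilde R^\sigma_{\phi_{315,7}}-\tilde R^\sigma_{\phi_{280,9}}+\tilde R^\sigma_{\phi_{35,13}}$\\
$\rho_{\phi_{280,9}}$&$\tilde R^\sigma_{\phi_{315,7}}-\tilde R^\sigma_{\phi_{70,9}}-\tilde R^\sigma_{\phi_{35,13}}$\\
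\hline
\end{tabular}
\end{center}
In type $G_2$ the only lower cell is that of the constant sheaf. Let $\phi',\phi''$ be the two linear characters of $\mf W$ in the family, and let $\gamma=\xi_A^{-1}q^7\chi_A$ for the cuspidal sheaf $A$ with $\lambda_A=1$. Lemma~\ref{gram} gives
\[\omega_{\rho_{\phi'}}=\frac{(q^2+1)\bigl(R^\sigma_{\phi_{2,1}}-R^\sigma_{\phi''}\pm\gamma\bigr)-2q}{q(q^6-1)},\]
and the same formula holds with $\phi',\phi''$ exchanged and the opposite sign. As a check, this function has squared norm $3|H|(q^2+1)^2/\bigl(q^2(q^6-1)^2\bigr)$. This must equal $|X|/\rho_{\phi'}(1)$, so $\rho_{\phi'}(1)=\frac13q^2(q^8+q^4+1)$, which is the known degree of this character of $G_2(q^2)$.
\end{Empty}

\end{document}
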